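\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, fullpage, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{continuation}{Continuation of Example~\ref{example_torus}}

\numberwithin{equation}{section}

\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\Zzz}{{\mathbb Z}}
\newcommand{\zetabar}{\overline{\zeta}}

\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Manifold arrangements and the Euler relation}
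\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Ehrenborg--Readdy formula for the
$\cd$-index of the stratification induced by a manifold arrangement.
There are two steps:
($i$) the Euler relation, applied inside each element of the
intersection poset, gives a recursion over this poset, and
($ii$) the coefficients of the recursion are values of the
map~$\omega$, so that iterating it produces the formula.
No M\"obius function, coproduct or auxiliary stratification is needed.
\end{abstract}

\section{Introduction}

In~\cite{ER} Ehrenborg and Readdy study how an arrangement of
submanifolds cuts up the boundary of a manifold.
Their main theorem expresses the $\cd$-index of the resulting
stratification through the intersection poset and the Euler
characteristics of its elements; see Theorem~\ref{theorem_main}.
The submanifolds may have any codimension, and the strata need not be cells.

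The $\cd$-index records the flag numbers of a polytope or an Eulerian
poset~\cite{BK,Stanley}.
Ehrenborg, Goresky and Readdy~\cite{EGR} defined it for Whitney
stratifications by giving each chain of strata a product of Euler
characteristics as its multiplicity.
For arrangements the subject begins with Zaslavsky's face
counts~\cite{Z1,Z2}, which Bayer and Sturmfels~\cite{BS} extended to
chains of faces.
Billera, Ehrenborg and Readdy~\cite{BER} found that for an oriented
matroid these counts are summarized by a substitution $\omega$ applied
to the $\ab$-index of the lattice of flats.
Affine and toric versions are due to
Ehrenborg, Readdy and Slone~\cite{ERS}.

The only earlier proof of the full theorem that we know of is the
original one, which has three stages.
Strata are first merged to form a second Whitney stratification with the
same $\cd$-index.
Next, M\"obius inversion gives Zaslavsky-type formulas for the Euler
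characteristic of every new stratum and link.
Lastly, the resulting sum over chains is converted into values
of~$\omega$, using a coproduct, the operators
$\kappa$, $\overline{\lambda}$, $\eta$, $\eta_{M}$, $\varphi$
and~$\mathcal{G}$, and several results from~\cite{BER}.
The closest later work is that of Hoster, Stump and Vecchi~\cite{HSV}.
Settling a conjecture of Dorpalen-Barry, Maglione and Stump~\cite{DMS},
they prove a one-parameter version of the chain sum identity
behind~\cite{BER} for all graded posets, by induction and without
coproducts.
Their argument concerns the third stage only: it starts from a chain sum
already written in terms of the M\"obius function, and it does not treat
manifolds.

In this paper we bypass all three stages.
We never evaluate the Euler characteristics of the individual strata and
links in the boundary.
Instead we take the recursion that defines the $\ab$-index and add it up,
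with alternating signs, over all the strata in one element $x$ of the
intersection poset.
The strata then reassemble into $x$ and the links reassemble into spheres.
The coefficients that remain are values of~$\omega$; see
Proposition~\ref{proposition_recursion}.

The ingredients have precedents.
Writing the Euler relation on each intersection is Zaslavsky's starting
point~\cite{Z1,Z2}.
Alternating sums over links underlie Klee's Dehn--Sommerville relations
for manifolds~\cite{Klee}, and our recursion has the same coefficients as
the one Stanley uses to show that the $\cd$-index
exists~\cite[Theorem~1.1]{Stanley}.
The values of $\omega$ in Lemma~\ref{lemma_omega}, and the device of
applying $\omega$ to a chain one step at a time, appear in~\cite{HSV}.
The key identity for Poincar\'e polynomials in that paper is a poset
counterpart of equation~\eqref{equation_sphere}.
What we contribute is the direct derivation of the recursion from the
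stratification.

Section~\ref{section_preliminaries} recalls the $\ab$-index and the Euler
relation.
Section~\ref{section_arrangements} sets up the objects that appear in the
theorem.
The proof consists of a brief calculation with $\omega$ in
Section~\ref{section_omega} and the recursion in
Section~\ref{section_induced}.
It relies on standard topology and on no result
of~\cite{BER,EGR,ER,HSV}.
We recover the spherical and toric formulas in
Section~\ref{section_sphere_torus} and close with a few remarks.

\section{Preliminaries}
\label{section_preliminaries}

We work with polynomials in the non-commuting variables $\av$ and $\bv$,
and we set
$$ \cv = \av + \bv, \qquad \dv = \av\bv + \bv\av, \qquad \ev = \av - \bv . $$
Thus $\cv = \ev + 2\bv$ and $\ev^{2} = \cv^{2} - 2\dv$.
The polynomial $u^{*}$ is obtained from $u$ by reversing every monomial.

Following~\cite{EGR}, a {\em quasi-graded poset} is a finite bounded poset
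together with a strictly increasing integer rank function $\rho$ and
weights $\zetabar(x,y)$ for $x < y$.
Write $\rho(x,y) = \rho(y) - \rho(x)$.
For $x < y$ the {\em $\ab$-index} of the interval $[x,y]$ is
$$ \Psi([x,y])
   = \sum_{\gamma}
     \zetabar(x_{0},x_{1}) \cdots \zetabar(x_{j-1},x_{j}) \cdot \wt(\gamma) , $$
where $\gamma$ runs over the chains $x = x_{0} < x_{1} < \cdots < x_{j} = y$ and
$$ \wt(\gamma)
   = \ev^{\rho(x_{0},x_{1})-1} \, \bv \, \ev^{\rho(x_{1},x_{2})-1} \, \bv
     \cdots \bv \, \ev^{\rho(x_{j-1},x_{j})-1} . $$
An $\ab$-index that is a polynomial in $\cv$ and $\dv$ is called a
{\em $\cd$-index}.

All manifolds are smooth.
Our reference for Whitney stratifications is~\cite[Part~I, Chapter~1]{GM}.
Strata are ordered by $s \leq t$ if $s \subseteq \overline{t}$.
Given a stratum $s$, take a normal slice to $s$ at one of its points and a
small sphere around this point in the slice.
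The strata meeting this sphere are the strata $t > s$, and they cut out a
Whitney stratification on it.
The piece cut out by $t$ is the {\em link} $\link_{t}(s)$.
It has dimension $\dim t - \dim s - 1$, and its homeomorphism type is
independent of the choices.

We will use the Euler relation in the following standard form.

\begin{proposition}
Let $X$ be a compact manifold without boundary, with a Whitney
stratification whose strata $Y$ need not be connected. Then
\begin{equation}
  \sum_{Y} (-1)^{\dim X - \dim Y} \cdot \chi(Y) = \chi(X) ,
\label{equation_Euler}
\end{equation}
and $\chi(X) = 0$ when $\dim X$ is odd.
A compact manifold $M$ of odd dimension satisfies
$\chi(\partial M) = 2 \chi(M)$.
\label{proposition_Euler}
\end{proposition}
\begin{proof}
The compactly supported Euler characteristic $\chi_{c}$ is additive over
strata, and Poincar\'e duality with $\Zzz_{2}$
coefficients~\cite[Theorem~3.35]{Hatcher} gives
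$\chi_{c}(Y) = (-1)^{\dim Y} \chi(Y)$.
Hence $\chi(X) = \sum_{Y} (-1)^{\dim Y} \chi(Y)$.
With a single stratum this reads $\chi(X) = (-1)^{\dim X} \chi(X)$,
and the first two claims follow.
The interior of $M$ is homotopy equivalent to $M$, so splitting $M$ into
interior and boundary gives $\chi(M) = -\chi(M) + \chi(\partial M)$.
\end{proof}

\section{Manifold arrangements}
\label{section_arrangements}

The definitions in this section are those of~\cite[Sections~3 and~7]{ER}.
Let $M$ be a compact $n$-dimensional manifold.
We take $\partial M$ to be non-empty, since otherwise
Theorem~\ref{theorem_main} says only that $\chi(M) = 0$ for odd $n$.
A {\em manifold arrangement} in $\partial M$ is a family
$N_{1}, \ldots, N_{m}$ of compact submanifolds without boundary that
intersect cleanly.
This means that every point of $\partial M$ is the origin of a chart in
which the $N_{i}$ through that point are linear subspaces.
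Put $N_{I} = \bigcap_{i \in I} N_{i}$ and $N_{\emptyset} = \partial M$.
Being compact and locally linear, $N_{I}$ has finitely many components,
and each is a compact manifold without boundary.

\begin{definition}
An intersection poset of the arrangement is a family $P$ of subsets of
$\partial M$, ordered by reverse inclusion and containing
$\hz = \partial M$ and $\ho = \emptyset$, with the following properties.
\begin{itemize}
\item[(i)]
Every non-empty $x \in P$ is a union of components of some $N_{I}$,
and these components have a common dimension $\dim x$.
\item[(ii)]
Every component of every $N_{I}$ is a component of exactly one element of $P$.
\item[(iii)]
Every $N_{I}$ is a disjoint union of non-empty elements of $P$, called its parts.
For $I \subseteq J$, a part of $N_{I}$ contains each part of $N_{J}$
that it meets.
\end{itemize}
\end{definition}

An arrangement may have several intersection posets, whose elements may be
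disconnected. We fix any one of them.
For $x \in P$ let $x^{\circ} = x - \bigcup_{y > x} y$,
an open subset of $x$.

\begin{lemma}
Every non-empty $x \in P$ is the disjoint union of the sets $y^{\circ}$
with $x \leq y < \ho$.
Moreover, $x < y < \ho$ implies $\dim x > \dim y$.
\label{lemma_partition}
\end{lemma}
\begin{proof}
For the first claim it is enough to show that among the elements of $P$
containing a given point $p$ there is one contained in all the others.
Let $J = \{i : p \in N_{i}\}$ and let $y$ be the part of $N_{J}$
containing $p$.
Any $w \in P$ containing $p$ is a union of components of some $N_{I}$,
and $I \subseteq J$.
The part of $N_{I}$ containing $p$ shares a component with $w$,
so it equals $w$ by~(ii). Now~(iii) gives $w \supseteq y$.
For the second claim, if $y \subseteq x$ have equal dimension then a
component of $y$ is also a component of $x$, and~(ii) forces $x = y$.
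\end{proof}

We regard $P$ as a quasi-graded poset with all weights equal to $1$ and
with $\rho(x) = n - 1 - \dim x$, where $\dim \emptyset = -1$.

The strata of the {\em induced stratification} are the connected components
of the sets $x^{\circ}$, together with the interior of $M$, which we also
denote by $M$.
A stratum in $x^{\circ}$ has dimension $\dim x$.
For completeness we recall why this is a Whitney stratification.
In a small coordinate ball around a point of a stratum
$s \subseteq \partial M$, the elements of $P$ that appear are linear
subspaces, and the smallest of them agrees with $s$.
In this ball, therefore, each set $x^{\circ}$ has finitely many components,
each of which is open in a subspace containing $s$ and has $s$ in its closure.
This gives Whitney's conditions.
It also gives the finiteness of the set of strata, as $\partial M$ is
compact, and the frontier condition, as $s$ is connected.

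Let $T$ be the poset of strata with a minimal element $\emptyset$ adjoined.
The letters $s$ and $t$ will always denote non-empty strata.
The rank function and the weights of $T$ are
$$ \rho(\emptyset) = 0, \qquad \rho(t) = \dim t + 1, \qquad
   \zetabar(\emptyset,t) = \chi(t), \qquad
   \zetabar(s,t) = \chi(\link_{t}(s)) . $$
For $s < M$ we have $\zetabar(s,M) = 1$, because $\link_{M}(s)$ is an open
hemisphere.

\begin{example}
On the boundary of a solid torus $M$ take a meridian $C_{1}$ and a
longitude $C_{2}$ crossing at a point $p$, and a point $q$ on neither curve.
Then $P = \{\partial M, C_{1}, C_{2}, p, q, \emptyset\}$.
The boundary is cut into two points, two open arcs and a punctured open
square $R$.
The links in $R$ of $p$, of $q$ and of either arc have Euler
characteristic $4$, $0$ and $2$, respectively.
\label{example_torus}
\end{example}

\section{The operator $\omega$}
\label{section_omega}

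The linear operator $\omega$ of~\cite{BER} acts on an $\ab$-monomial by
turning every factor $\av\bv$ into $2\dv$ and every other letter into $\cv$.
No factor $\av\bv$ is broken when a monomial is cut just after a $\bv$.
Hence for all polynomials $u$ and $v$,
\begin{equation}
  \omega(u \, \bv \, v) = \omega(u \, \bv) \cdot \omega(v) .
\label{equation_cut}
\end{equation}
The two evaluations below are equivalent to special cases of formulas
in~\cite[Section~3]{HSV}.

\begin{lemma}
For $r \geq 1$ we have
\begin{align}
\omega(\ev^{r-1} \bv)
 & = \begin{cases}
       \ev^{r-1} \cv & \text{if $r$ is odd,} \\
       -\ev^{r}      & \text{if $r$ is even,}
     \end{cases}
\label{equation_step} \\
\tfrac{1}{2} \cdot \omega(\av \, \ev^{r-1} \bv)
 & = \ev^{r} \bv + \bv \cdot \omega(\ev^{r-1} \bv) .
\label{equation_first_step}
\end{align}
\label{lemma_omega}
\end{lemma}
\begin{proof}
Expand $\ev^{2} = \av\av - \bv\av + \bv\bv - \av\bv$.
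Since $\omega(\av\av v) = \cv \cdot \omega(\av v) = \omega(\bv\av v)$, we get
\begin{equation}
  \omega(\ev^{2} v) = (\cv^{2} - 2\dv) \cdot \omega(v) = \ev^{2} \cdot \omega(v) .
\label{equation_square}
\end{equation}
This reduces~\eqref{equation_step} to
$\omega(\bv) = \cv$ and $\omega(\ev\bv) = 2\dv - \cv^{2} = -\ev^{2}$.
For either parity of $r$, equation~\eqref{equation_step} gives
$\omega(\ev^{r}\bv) + \ev \cdot \omega(\ev^{r-1}\bv)
 = \ev^{r} (\cv - \ev) = 2 \ev^{r} \bv$.
Using $\av = \ev + \bv$ and $\cv = \ev + 2\bv$, we conclude that
\[
\omega(\av \, \ev^{r-1} \bv)
 = \omega(\ev^{r}\bv) + \cv \cdot \omega(\ev^{r-1}\bv)
 = 2 \ev^{r}\bv + 2\bv \cdot \omega(\ev^{r-1}\bv) . \qedhere
\]
\end{proof}

\section{The induced stratification}
\label{section_induced}

The following is~\cite[Theorem~7.3]{ER}.

\begin{theorem}[Ehrenborg--Readdy]
Consider a manifold arrangement in the boundary of a compact
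$n$-dimensional manifold $M$.
If $P$ is any of its intersection posets and $T$ is the induced
stratification, then
\begin{align*}
\Psi(T)^{*}
 & = \chi(M) \cdot
     \begin{cases}
       (\cv^{2} - 2\dv)^{n/2}               & \text{if $n$ is even,} \\
       \cv \cdot (\cv^{2} - 2\dv)^{(n-1)/2} & \text{if $n$ is odd,}
     \end{cases} \\
 & \quad +
   \sum_{\substack{x \in P, \; x > \hz \\ \dim x \text{ even}}}
     \frac{1}{2} \cdot \omega\big(\av \cdot \Psi([\hz,x]) \cdot \bv\big)
     \cdot (\cv^{2} - 2\dv)^{\dim(x)/2} \cdot \chi(x) .
\end{align*}
\label{theorem_main}
\end{theorem}

For a stratum $t$ let $\psi(t) = \Psi([\emptyset,t])^{*}$,
so that $\psi(M) = \Psi(T)^{*}$.
Sorting the chains from $\emptyset$ to $t$ by their next-to-last element gives
\begin{equation}
\psi(t)
 = \chi(t) \cdot \ev^{\dim t}
 + \sum_{s < t} \chi(\link_{t}(s)) \cdot
     \ev^{\dim t - \dim s - 1} \, \bv \cdot \psi(s) .
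\label{equation_psi}
\end{equation}
For a non-empty $x \in P$ we collect the strata lying in $x^{\circ}$ and set
$$ \Phi(x) = \sum_{t \subseteq x^{\circ}} \psi(t) . $$

\begin{proposition}
Every non-empty $x \in P$ satisfies
\begin{equation}
\Phi(x)
 = \chi(x) \cdot \ev^{\dim x}
 + \sum_{x < y < \ho} \omega\big(\ev^{\rho(x,y)-1} \bv\big) \cdot \Phi(y) .
\label{equation_recursion}
\end{equation}
\label{proposition_recursion}
\end{proposition}
\begin{proof}
Multiply~\eqref{equation_psi} on the left by $(-\ev)^{\dim x - \dim t}$
and sum over all strata $t \subseteq x$.
By Lemma~\ref{lemma_partition} the left-hand side becomes
$$ \Phi(x) + \sum_{x < y < \ho} (-\ev)^{\rho(x,y)} \cdot \Phi(y) . $$
On the right-hand side the first terms add up to
$\chi(x) \cdot \ev^{\dim x}$, by the Euler relation~\eqref{equation_Euler}
for the manifold $x$.

Since $x$ is closed, each stratum $s$ in the remaining terms lies in $x$
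and has smaller dimension than $x$.
So let $s \subseteq y^{\circ}$ with $x < y < \ho$, and put $r = \rho(x,y)$.
Then $s$ is a submanifold of $x$ of codimension $r$.
Hence $x$ meets a small normal sphere around $s$ in a sphere $S^{r-1}$.
This sphere is stratified by the links $\link_{t}(s)$ with $t > s$ and
$t \subseteq x$, and $\link_{t}(s)$ has codimension $\dim x - \dim t$ in it.
By~\eqref{equation_Euler} once more,
\begin{equation}
\sum_{t > s, \; t \subseteq x}
   (-1)^{\dim x - \dim t} \cdot \chi(\link_{t}(s))
 = \chi(S^{r-1}) = 1 - (-1)^{r} .
\label{equation_sphere}
\end{equation}
Thus $s$ contributes $(1 - (-1)^{r}) \cdot \ev^{r-1} \bv \cdot \psi(s)$
to the right-hand side.
When we sum over $s \subseteq y^{\circ}$ and solve for $\Phi(x)$,
the coefficient of $\Phi(y)$ is
$$ (1 - (-1)^{r}) \cdot \ev^{r-1} \bv - (-\ev)^{r} . $$
This is $\ev^{r-1}(2\bv + \ev) = \ev^{r-1}\cv$ for odd $r$ and $-\ev^{r}$
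for even $r$.
By~\eqref{equation_step} it equals $\omega(\ev^{r-1}\bv)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Take $t = M$ in~\eqref{equation_psi}, where every link has Euler
characteristic $1$:
$$ \Psi(T)^{*}
   = \chi(M) \cdot \ev^{n} + \bv \cdot \Phi(\hz)
   + \sum_{\hz < y < \ho} \ev^{\rho(y)} \bv \cdot \Phi(y) . $$
Substitute~\eqref{equation_recursion} for $\Phi(\hz)$ and combine the two
coefficients of $\Phi(y)$ by~\eqref{equation_first_step}. We obtain
\begin{equation}
\Psi(T)^{*}
 = \chi(M) \cdot \ev^{n} + \chi(\partial M) \cdot \bv \, \ev^{n-1}
 + \sum_{\hz < y < \ho}
     \frac{1}{2} \cdot \omega\big(\av \, \ev^{\rho(y)-1} \bv\big) \cdot \Phi(y) .
\label{equation_top}
\end{equation}
Keep substituting~\eqref{equation_recursion} until no $\Phi$ is left.
The sum in~\eqref{equation_top} then has one term for each chain
$\gamma = \{\hz = x_{0} < x_{1} < \cdots < x_{j} = x\}$
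with $j \geq 1$ and $x < \ho$.
Writing $r_{i} = \rho(x_{i-1},x_{i})$, this term is
$$ \frac{1}{2} \cdot \omega(\av \, \ev^{r_{1}-1}\bv) \cdot
   \omega(\ev^{r_{2}-1}\bv) \cdots \omega(\ev^{r_{j}-1}\bv)
   \cdot \ev^{\dim x} \cdot \chi(x) . $$
By~\eqref{equation_cut} the product of the values of $\omega$ is
$\omega(\av \cdot \wt(\gamma) \cdot \bv)$.
Hence the chains ending at $x$ contribute
$\frac{1}{2} \cdot \omega(\av \cdot \Psi([\hz,x]) \cdot \bv)
 \cdot \ev^{\dim x} \cdot \chi(x)$ in total.

Finally we apply Proposition~\ref{proposition_Euler}.
The contribution of $x$ vanishes when $\dim x$ is odd.
For even $n$ we have $\chi(\partial M) = 0$, so the first two terms
of~\eqref{equation_top} add up to $\chi(M) \cdot \ev^{n}$.
For odd $n$ we have $\chi(\partial M) = 2\chi(M)$, so they add up to
$\chi(M) \cdot \cv \, \ev^{n-1}$.
As $\ev^{2} = \cv^{2} - 2\dv$, this is the stated formula.
\end{proof}

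The existence of the $\cd$-index of $T$ was not assumed.
It comes out of the calculation.

\begin{continuation}
The recursion~\eqref{equation_recursion} gives
$\Phi(p) = \Phi(q) = 1$, then $\Phi(C_{1}) = \Phi(C_{2}) = \cv$, and then
$\Phi(\partial M) = 2\cv^{2} - 2\ev^{2} = 4\dv$.
This agrees with the value $\psi(R) = 4\ev\bv + 4\bv\cv = 4\dv$
computed from the links.
From~\eqref{equation_psi} we find
$\Psi(T)^{*} = 4\bv\dv + 2\ev\bv\cv + 2\ev^{2}\bv = 2\cv\dv$.
On the other hand, $\Psi([\hz,p]) = \av + \bv$ and
$\Psi([\hz,q]) = \av - \bv$, so Theorem~\ref{theorem_main} gives
$\omega(\av\av\bv) = 2\cv\dv$ as well.
\end{continuation}

\section{Spherical and toric arrangements}
\label{section_sphere_torus}

Two special cases treated in~\cite[Section~8]{ER}, which extend results
of~\cite{BER} and~\cite{ERS}, can be read off from the theorem.

\begin{corollary}[Ehrenborg--Readdy]
If $M$ is a ball and every non-empty element of $P$ is a sphere, then
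$\Psi(T)^{*} = \omega(\av \cdot \Psi(P))$.
\end{corollary}
\begin{proof}
We have
$\Psi(P) = \ev^{n-1}
 + \sum_{\hz < x < \ho} \Psi([\hz,x]) \cdot \bv \, \ev^{\dim x}$.
Using $\av = \ev + \bv$ and~\eqref{equation_cut}, we get
$$ \omega(\av \cdot \Psi(P))
   = \omega(\ev^{n}) + \cv \cdot \omega(\ev^{n-1})
   + \sum_{\hz < x < \ho}
       \omega\big(\av \cdot \Psi([\hz,x]) \cdot \bv\big)
       \cdot \omega(\ev^{\dim x}) . $$
By~\eqref{equation_square} and $\omega(\ev) = 0$, the polynomial
$\omega(\ev^{k})$ is $\ev^{k}$ for even $k$ and $0$ for odd $k$.
So this is the formula of Theorem~\ref{theorem_main} with $\chi(M) = 1$
and with $\chi(x) = 2$ in even dimensions.
\end{proof}

\begin{corollary}[Ehrenborg--Readdy]
Let $M$ be the product of a two-dimensional disc and a torus of positive
dimension. If every non-empty element of $P$ is a torus or a point, then
$$ \Psi(T)^{*}
   = \frac{1}{2} \cdot \sum_{x \in P, \; \dim x = 0}
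     \omega\big(\av \cdot \Psi([\hz,x]) \cdot \bv\big) . $$
\end{corollary}
\begin{proof}
The Euler characteristics of $M$ and of all tori of positive dimension vanish.
\end{proof}

\section{Concluding remarks}

Clean intersection served only to construct $P$ and $T$.
The proof in Section~\ref{section_induced} applies unchanged to any Whitney
stratification of $\partial M$ and any finite family $P$ of compact
submanifolds without boundary, containing $\partial M$ and $\emptyset$,
provided that the conclusions of Lemma~\ref{lemma_partition} hold and each
$x^{\circ}$ is a union of strata of dimension $\dim x$.
For instance, two tangent circles on the boundary of a three-dimensional
ball do not form a manifold arrangement~\cite[Example~3.1]{ER}.
The formula still holds for them and gives
$\Psi(T) = \cv^{3} + \cv\dv - \dv\cv$.

The operator $\omega$ has a one-parameter deformation~\cite{DMS,HSV}
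which still satisfies~\eqref{equation_cut}, so the
recursion~\eqref{equation_recursion} can be deformed along with it.
Is there an invariant of strata and links, refining the Euler
characteristic, that produces the deformed recursion for every manifold
arrangement?

\newcommand{\journal}[6]{{\sc #1,} #2, {\it #3} {\bf #4} (#5), #6.}
\newcommand{\preprint}[3]{{\sc #1,} #2, #3.}
\newcommand{\book}[4]{{\sc #1,} ``#2,'' #3, #4.}

\end{document}
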